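\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cliff}{Cliff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quadrics of minimal rank]{Quadrics of Minimal Rank Containing\\ $K3$ Surfaces and General Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

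\begin{abstract}
We prove that the homogeneous ideal of a $K3$ surface of genus $g\ge 5$ whose Picard group is generated by the hyperplane class is generated by quadrics of rank $5$. This rank is the least possible, and the result is the counterpart for $K3$ surfaces of Green's theorem on rank $4$ quadrics containing a canonical curve. We deduce it from a statement about arbitrary linear systems of quadrics, which also gives a short proof of Green's theorem for Petri general curves. We also determine the least rank of quadrics that span all quadrics containing a general nonspecial curve of degree at most $2g+1$.
\end{abstract}

\maketitle

\section{Introduction}

Quadrics of small rank containing a projective variety carry geometric information: those of rank $3$ and $4$ come from pencils, and those of rank $5$ and $6$ are related to sheaves of rank $2$. It is a classical problem to decide when such quadrics account for all quadratic equations. We work over $\CC$. For a line bundle $L$ on a projective scheme $X$, set
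$$I_2(X,L)=\ker\left\{\Sym^2H^0(X,L)\to H^0\left(X,L^2\right)\right\},$$
and let $\iota(X,L)$ be the least $k$ such that $I_2(X,L)$ is spanned by quadrics of rank at most $k$. When $L$ embeds $X$ with ideal generated by quadrics, this is the \textbf{rank index} of Moon and Park \cite{MP}, and the inequality $\iota(X,L)\le k$ is property $\mathsf{QR}(k)$ of \cite{HLMP}.

The model result is Green's theorem \cite{Green}, which says that $\iota(C,\omega_C)\le 4$ for a nonhyperelliptic curve $C$. Canonical curves are the hyperplane sections of $K3$ surfaces, and Green's theorem implies $\iota(S,H)\le 6$ for a $K3$ surface $S$ with a very ample line bundle $H$. In the other direction, a general polarized $K3$ surface lies on no quadric of rank at most $4$, see \cite{FR}. Its rank index is therefore either $5$ or $6$. To our knowledge, it has not been decided in arbitrary genus which value occurs. Our main result settles this question.

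We call $H$ \textit{indecomposable} if it cannot be written as $M\otimes M'$ with $h^0(S,M)\ge 2$ and $h^0(S,M')\ge 2$. This holds whenever $\Pic(S)=\ZZ\cdot H$.

\begin{theorem}[Rank $5$ quadrics on $K3$ surfaces]\label{K3}
Let $S$ be a $K3$ surface and let $H$ be a very ample indecomposable line bundle with $H^2=2g-2\ge 6$. Then $S\subset\PP^g$ lies on no quadric of rank at most $4$, and the quadrics of rank $5$ containing $S$

$\bullet$ form a closed subset of $\PP I_2(S,H)$ of pure dimension $g-4$,

$\bullet$ span $I_2(S,H)$, so that $\iota(S,H)=5$, and

$\bullet$ generate the homogeneous ideal of $S$ when $g\ge 5$.
\end{theorem}

Together with the results of \cite{HLMP} on Veronese re-embeddings, this gives the rank index of all polarizations on a $K3$ surface of Picard rank one and degree at least $8$.

\begin{corollary}\label{rank one}
Let $S$ be a $K3$ surface with $\Pic(S)=\ZZ\cdot H$, where $H$ is ample and $H^2\ge 8$. The rank index of $S$ in the embedding given by $H^m$ is $5$ for $m=1$, and it is $3$ for $m\ge 2$.
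\end{corollary}

The hypothesis of Theorem \ref{K3} excludes exactly the $K3$ surfaces that lie on a quadric of rank at most $4$. For those we do not improve on the bound $\iota(S,H)\le 6$.
\vspace{0.2cm}

The main difficulty is that the scheme of rank $5$ quadrics containing $S$ need not be reduced, even when $S$ is general (Remark \ref{nonreduced}). Knowing that this scheme lies in no hyperplane thus does not tell us that its points span. We avoid the issue by a result of linear algebra which has no transversality hypothesis. For a vector space $W$ of dimension $N$, let $\Sigma_k\subseteq\Sym^2W$ be the affine cone of quadrics of rank at most $k$. Its dimension is
$$c_k(N):=kN-\binom k2.$$

\begin{theorem}\label{linear algebra}
Let $1\le k<N$ and let $P\subset\Sym^2W$ be a linear subspace of codimension $c_k(N)$ such that $P\cap\Sigma_k=\{0\}$. Then $P$ is spanned by quadrics of rank $k+1$. Moreover, the cone $P\cap\Sigma_{k+1}$ is of pure dimension $N-k$.
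\end{theorem}

Theorem \ref{K3} comes from the case $k=4$. The case $k=3$ shows that $I_2(C,\omega_C)$ is spanned by quadrics of rank $4$ when $C$ is Petri general, without any use of the theta divisor. It applies equally to singular canonical curves that lie on no quadric of rank at most $3$, see Corollary \ref{curves from trace}.
\vspace{0.2cm}

Next, we turn to general nonspecial curves. Here the codimension of $I_2(C,L)$ is usually not one of the numbers $c_k(N)$, but the quadrics of least rank still span. For fixed $r$, set
$$n_k:=(k-2)(r+1)-\binom k2.$$

\begin{theorem}[General nonspecial curves]\label{nonspecial}
Let $g\ge 2$, $r\ge 3$ and $4\le k\le r+1$. Let $C$ be a general curve of genus $g$ and let $L$ be a general line bundle of degree $d=g+r$ on it. If $g\le n_k$, then $I_2(C,L)$ is spanned by quadrics of rank at most $k$. Moreover,
$$\iota(C,L)=k\quad\textnormal{whenever}\quad n_{k-1}<g\le n_k.$$
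\end{theorem}

Since $n_3=r-2$ and $n_{r+1}=\binom r2-1$, this determines $\iota(C,L)$ in all cases in which $d\le 2g+1$ and the curve lies on a quadric. For instance, rank $4$ suffices as soon as $2d\ge 3g+4$. The values for small $r$ are displayed in Section \ref{annex}.

\section{Previous work on quadrics of low rank}

We recall what was known about the invariant $\iota$, beginning with curves.

$\bullet$ The question for canonical curves goes back to Andreotti and Mayer \cite{AM}, in connection with the tangent cones to the theta divisor at its double points. It was studied by Arbarello and Harris \cite{AH} and answered by Green \cite{Green}. Smith and Varley \cite{SV} gave a proof through deformations of theta divisors.

$\bullet$ Saint-Donat \cite{SD72} proved $\iota(C,L)\le 4$ for every line bundle of degree $d\ge 2g+2$, and Park \cite{Park} proved $\iota(C,L)=3$ for $d\ge 4g+4$.

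$\bullet$ Kad{\i}k\"oyl\"u \cite{Kad} proved that the locus of quadrics of rank at most $k$ containing a general curve of genus $g$ and degree $d$ in $\PP^r$ has the expected dimension when $g-d+r\le 1$. In particular, the lower bound for $\iota(C,L)$ in Theorem \ref{nonspecial} is due to him. Our contribution there is the spanning statement.
\vspace{0.2cm}

For $K3$ surfaces, the closest results are the following.

$\bullet$ If $C\in|H|$ is a smooth hyperplane section with equation $h$, restriction gives an isomorphism $I_2(S,H)\cong I_2(C,\omega_C)$. A quadric $q$ lifts to one of the form $q+hl$, with $l$ linear, so its rank grows by at most $2$; compare \cite{MP}. This is how Green's theorem gives $\iota(S,H)\le 6$.

$\bullet$ O'Grady \cite[Section 5]{OG} attaches quadrics of rank at most $6$ to stable sheaves of rank $2$ with four sections, and relates them to strange duality.

$\bullet$ Farkas and Rim\'anyi \cite{FR} observed that $\dim I_2(S,H)=\binom{g-2}{2}$ equals the codimension of $\Sigma_4$, and that the $K3$ surfaces lying on a quadric of rank at most $4$ form a divisor of Noether--Lefschetz type in moduli. They used the same numerical coincidence for canonical curves and on Hurwitz spaces. These coincidences are what allow us to apply Theorem \ref{linear algebra}.

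$\bullet$ Han, Lee, Moon and Park \cite[Theorem 1.3]{HLMP} proved that if a very ample $L$ embeds $X$ as a projectively normal variety with ideal generated by quadrics, then the ideal of $X$ in the embedding given by $L^m$ is generated by quadrics of rank $3$, for all $m\ge 2$.
\vspace{0.2cm}

We also use the following standard facts about $\Sigma_k$. It is irreducible, and by \cite{Kutz} it is Cohen--Macaulay, with ideal generated by the minors of size $k+1$. For $Q\in\Sym^2W$, let $W_Q\subseteq W$ be the smallest subspace such that $Q\in\Sym^2W_Q$. If $Q$ has rank exactly $k$, then $\Sigma_k$ is smooth at $Q$ and
\begin{equation}\label{tangent}
T_Q\Sigma_k=W_Q\cdot W\subseteq\Sym^2W.
\end{equation}

\section{Linear Systems with No Quadrics of Rank at Most $k$}

\subsection{The barycenter of a finite projection}

The following lemma is a form of the classical fact that the barycenter of the intersection of a variety with a moving parallel linear space moves linearly. For plane curves this is Newton's theorem on diameters, and it underlies the trace test of numerical algebraic geometry \cite{SVW}. We give a proof, because we need the conclusion for \textit{every} fiber, including the nonreduced ones.

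\begin{lemma}\label{barycenter}
Let $V$ be a vector space, $Y\subseteq V$ an irreducible closed cone and $P\subseteq V$ a linear subspace such that
$$Y\cap P=\{0\}\quad\textnormal{and}\quad\dim Y+\dim P=\dim V.$$
Let $\pi:V\to V/P$ be the projection. Then $\pi|_Y$ is finite and surjective, and there is a linear map $b:V/P\to V$ such that, for every $z\in V/P$, the point $b(z)$ lies in the affine span of the finite set $Y_z=Y\cap\pi^{-1}(z)$.
\end{lemma}

\begin{proof}
Let $A$ be the polynomial ring of $V/P$ and let $R$ be the coordinate ring of $Y$. Both are graded domains. Since $Y\cap P=\{0\}$, the quotient $R/A_+R$ is finite dimensional, so $R$ is a finite $A$-module by the graded Nakayama lemma. The two rings have the same dimension, hence $A\to R$ is injective. This proves that $\pi|_Y$ is finite and surjective.

Let $\delta$ be the degree of the field extension $\Frac(A)\subseteq\Frac(R)$ and let $\Tr$ be its trace. A linear form $\lambda\in V^\vee$ defines an element of $R$, and we set
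$$\tau(\lambda)=\frac1\delta\Tr(\lambda).$$
As $A$ is integrally closed and $\lambda$ is integral over it, the minimal polynomial
$$\mu_\lambda(T)=T^e+a_1T^{e-1}+\dots+a_e$$
of $\lambda$ over $\Frac(A)$ has coefficients in $A$. In particular, $\tau(\lambda)=-a_1/e$ belongs to $A$. The trace commutes with the action of $\CC^*$ by scaling, so $\tau(\lambda)$ is homogeneous of degree $1$. We obtain a linear map $\tau:V^\vee\to(V/P)^\vee$, and we let $b$ be its transpose:
$$\lambda(b(z))=\tau(\lambda)(z).$$

Fix $z\in V/P$. To see that $b(z)$ lies in the affine span of $Y_z$, we must show that if $\lambda$ takes a constant value $c$ on the set $Y_z$, then $\lambda(b(z))=c$. The ring $R$ is integral over its subring $A[\lambda]\cong A[T]/(\mu_\lambda)$, so the map $Y\to\Spec A[\lambda]$ is surjective. Thus every root of
$$T^e+a_1(z)T^{e-1}+\dots+a_e(z)$$
is the value of $\lambda$ at a point of $Y_z$. This polynomial is therefore $(T-c)^e$, and $\lambda(b(z))=-a_1(z)/e=c$.
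\end{proof}

\subsection{The proof of Theorem \ref{linear algebra}}

We apply Lemma \ref{barycenter} with $V=\Sym^2W$ and $Y=\Sigma_k$. Let $P'\subseteq P$ be the linear span of $P\cap\Sigma_{k+1}$, and consider the linear map
$$\phi:\Sym^2W\to\Sym^2W,\qquad\phi(Q)=Q-b(\pi(Q)).$$
It restricts to the identity on $P$.

Take any $x\in W$, and let $Q_1,\dots,Q_m$ be the points of $\Sigma_k$ with $\pi(Q_i)=\pi(x^2)$. By the lemma, $b(\pi(x^2))=\sum w_iQ_i$ for some numbers $w_i$ with $\sum w_i=1$. Hence
$$\phi(x^2)=\sum_{i=1}^m w_i\left(x^2-Q_i\right).$$
Each difference $x^2-Q_i$ lies in $P$ and has rank at most $k+1$, so $\phi(x^2)\in P'$. The squares span $\Sym^2W$ and $\phi$ is linear, so the whole image of $\phi$ lies in $P'$. In particular,
$$P=\phi(P)\subseteq P'.$$
Since $P$ contains no nonzero quadric of smaller rank, it is spanned by quadrics of rank exactly $k+1$.
\vspace{0.2cm}

It remains to compute the dimension. Every component of $P\cap\Sigma_{k+1}$ has dimension at least $c_{k+1}(N)-c_k(N)=N-k$. For the opposite bound, consider the incidence variety
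$$J=\left\{(Q,x)\in P\times W\mid Q-x^2\in\Sigma_k\right\}.$$
The projection $J\to W$ has finite fibers because $\pi|_{\Sigma_k}$ is finite, so $\dim J\le N$. A nonzero $Q\in P\cap\Sigma_{k+1}$ can be written as $x_0^2+\dots+x_k^2$ with $x_0,\dots,x_k$ linearly independent. The fiber of $J$ over $Q$ contains the $k$-dimensional family of all $x=\sum t_ix_i$ with $\sum t_i^2=1$. It follows that $\dim(P\cap\Sigma_{k+1})\le N-k$, which finishes the proof. \qed

\begin{remark}
The hypothesis $P\cap\Sigma_k=\{0\}$ cannot be dropped. Take $N=3$, $k=1$ and $P=\langle x^2,xy,y^2+xz\rangle$, which has codimension $c_1(3)=3$. The discriminant of $\alpha x^2+\beta xy+\gamma(y^2+xz)$ is a nonzero multiple of $\gamma^3$, so the conics of rank at most $2$ span only a hyperplane in $P$.
\end{remark}

\section{Quadrics of Rank $5$ Containing a $K3$ Surface}

\subsection{Quadrics of rank at most $4$ and pencils}

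We first recall the classical description of quadrics of rank at most $4$, see \cite{AH} for curves and \cite{FR} for $K3$ surfaces.

\begin{lemma}\label{pencils}
Let $L$ be a line bundle on a smooth irreducible projective variety $X$. The nonzero quadrics of rank at most $4$ in $I_2(X,L)$ are exactly those of the form
\begin{equation}\label{rank 4 form}
Q=(s_0t_0)\cdot(s_1t_1)-(s_0t_1)\cdot(s_1t_0),
\end{equation}
where $L=M\otimes M'$, and $s_0,s_1\in H^0(X,M)$ and $t_0,t_1\in H^0(X,M')$ are two pairs of linearly independent sections.
\end{lemma}

\begin{proof}
The quadric \eqref{rank 4 form} lies in $I_2(X,L)$ and has rank at most $4$. It is nonzero by unique factorization in $\Sym H^0(X,L)$, because $s_0t_0$ is proportional to neither $s_0t_1$ nor $s_1t_0$.

Conversely, $I_2(X,L)$ has no element of rank $1$ or $2$, since $X$ is integral. An element of rank $3$ or $4$ can be written as $x_{00}\cdot x_{11}-x_{01}\cdot x_{10}$, where $x_{00}$ is linearly independent of $x_{10}$ and also of $x_{01}$. Let $D$ be the largest divisor on which both $x_{00}$ and $x_{10}$ vanish, and set $M'=\OO_X(D)$ and $M=L(-D)$. Then $x_{00}=s_0t_0$ and $x_{10}=s_1t_0$, where the divisors of $s_0,s_1\in H^0(X,M)$ have no common component. The relation $s_0x_{11}=s_1x_{01}$ now gives $x_{01}=s_0t_1$ and $x_{11}=s_1t_1$ for some $t_1\in H^0(X,M')$.
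\end{proof}

The geometric form of Theorem \ref{linear algebra} is the following.

\begin{proposition}\label{geometric}
Let $L$ be a line bundle on a projective scheme $X$, let $N=h^0(X,L)$ and let $1\le k<N$. Suppose that $h^0\left(X,L^2\right)=c_k(N)$ and that $I_2(X,L)$ contains no nonzero quadric of rank at most $k$. Then the quadrics of rank $k+1$ span $I_2(X,L)$, and they form a closed subset of $\PP I_2(X,L)$ of pure dimension $N-k-1$.
\end{proposition}

\begin{proof}
The codimension of $P=I_2(X,L)$ is at most $h^0\left(X,L^2\right)=c_k(N)$. It cannot be smaller, since $P$ meets the $c_k(N)$-dimensional cone $\Sigma_k$ only at the origin. So Theorem \ref{linear algebra} applies.
\end{proof}

\subsection{The rank index of a $K3$ surface}

\begin{proof}[Proof of Theorem \ref{K3}]
By Riemann--Roch and Kodaira vanishing, $h^0(S,H)=g+1$ and
$$h^0\left(S,H^{\otimes 2}\right)=4g-2=c_4(g+1).$$
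Since $H$ is indecomposable, Lemma \ref{pencils} shows that $S$ lies on no quadric of rank at most $4$. Proposition \ref{geometric} with $k=4$ gives the first two assertions.

For the last one we use \cite[Theorem 7.2]{SD74}. It states that, for $H$ very ample and $g\ge 5$, the ideal of $S$ is generated by quadrics unless

$\bullet$ there is an irreducible curve $E$ of arithmetic genus $1$ with $E\cdot H=3$, or

$\bullet$ $H\cong\OO_S(2B+\Gamma)$, with $B$ an irreducible curve of genus $2$, $\Gamma$ a smooth rational curve and $B\cdot\Gamma=1$.

\noindent In the first case $h^0(S,\OO_S(E))\ge 2$. Furthermore $(H-E)\cdot H>0$ and $(H-E)^2=2g-8$, so $h^0(S,H(-E))\ge g-2\ge 3$. In the second case both $B$ and $B+\Gamma$ move. Either way $H$ would be decomposable. Hence the ideal is generated by $I_2(S,H)$, and so by quadrics of rank $5$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank one}]
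By \cite{SD74}, the generator $H$ is very ample and embeds $S$ as a projectively normal surface. It is indecomposable, because a line bundle with two independent sections is a positive power of $H$. Theorem \ref{K3} gives the case $m=1$, and shows that the ideal is generated by quadrics. The case $m\ge 2$ then follows from \cite[Theorem 1.3]{HLMP}, as recalled in Section 2.
\end{proof}

\begin{remark}\label{nonreduced}
Let $Q\in I_2(S,H)$ be of rank $5$. If the vertex of $Q$ contains a point of $S$, then all sections in the image of $W_Q\cdot H^0(S,H)$ vanish there. By \eqref{tangent}, the intersection $\Sigma_5\cap I_2(S,H)$ is then not transverse at $Q$. This can happen along a whole component. A general $K3$ surface of genus $6$ is a quadric section of the quintic del Pezzo threefold $V_5\subset\PP^6$, see \cite{Mukai}. The lines on $V_5$ form a $2$-dimensional family, and projection from each of them maps $V_5$ onto a quadric in $\PP^4$. So each line is the vertex of a rank $5$ quadric containing $S$, and each line meets $S$. As $g-4=2$, the scheme of rank $5$ quadrics has a nonreduced component.
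\end{remark}

\subsection{Two applications to curves}

The other two numerical coincidences of \cite{FR} can be used in the same way.

\begin{corollary}\label{curves from trace}
\textnormal{(1)} Let $C$ be an integral Gorenstein projective curve of arithmetic genus $g\ge 4$ such that $I_2(C,\omega_C)$ contains no nonzero quadric of rank at most $3$. Then $I_2(C,\omega_C)$ is spanned by quadrics of rank $4$. This applies to every Petri general curve of genus $g\ge 4$.

\textnormal{(2)} Let $m\ge 6$ and let $(C,A)$ be a general pair consisting of a curve of genus $2m-1$ and a base point free pencil of degree $m$. Then $\iota\left(C,\omega_C\otimes A^{-1}\right)=5$.
\end{corollary}

\begin{proof}
In (1) we have $N=g$ and $h^0\left(C,\omega_C^2\right)=3g-3=c_3(g)$. On a smooth curve, a quadric of rank $3$ gives a base point free pencil $A$ with $H^0\left(C,\omega_C\otimes A^{-2}\right)\ne 0$. This contradicts Petri's condition, by the base point free pencil trick.

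In (2), set $L=\omega_C\otimes A^{-1}$. Then $N=m$ and $h^0\left(C,L^2\right)=4m-6=c_4(m)$. It is proved in \cite{FR} that the pairs for which $I_2(C,L)$ contains a nonzero quadric of rank at most $4$ form a divisor in the Hurwitz space. In both cases we conclude by Proposition \ref{geometric}.
\end{proof}

\section{Quadrics of Minimal Rank Containing a General Nonspecial Curve}

In this section we prove Theorem \ref{nonspecial}. We specialize to a rational normal curve with secant lines attached, a standard degeneration in maximal rank problems; see also \cite{Kad}. Unlike for $K3$ surfaces, the rank loci turn out to be reduced. They then span for the familiar reason that their ideals contain no linear forms; compare \cite{AH}.

\subsection{The rational normal curve}

Let $W=H^0(\PP^1,\OO(r))$ with $r\ge 3$, and let $P_0=I_2(\PP^1,\OO(r))$, which has codimension $2r+1$ in $\Sym^2W$. We view $Q\in\Sym^2W$ as a symmetric form $Q(p,q)$ of bidegree $(r,r)$ on $\PP^1\times\PP^1$. It lies in $P_0$ if and only if it vanishes on the diagonal, and then symmetry gives
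$$Q(p,q)=(p-q)^2F_Q(p,q),$$
with $F_Q$ of bidegree $(r-2,r-2)$. Let $Z_k=\Sigma_k\cap P_0$ be the scheme theoretic intersection, and let $X_k\subseteq\PP P_0$ be the associated projective scheme. Every component of $X_k$ has dimension at least
$$c_k(r+1)-(2r+1)-1=n_k.$$

\begin{proposition}\label{rational normal curve}
For $3\le k\le r+1$, the scheme $X_k$ is of pure dimension $n_k$. For $4\le k\le r$, it has a smooth dense open subscheme $X_k^\circ$ such that every $[Q]\in X_k^\circ$ has rank $k$ and $F_Q$ is squarefree.
\end{proposition}

\begin{proof}
\textit{Step I: the dimension.} Let $Q\in P_0$ be nonzero, of rank $j\ge 3$. Write $W_Q=f\cdot W'$, where $f$ has degree $r-e$ and $W'\subseteq H^0(\OO(e))$ is base point free. Then $Q$ comes from a quadric $Q'\in I_2(\PP^1,\OO(e))$ with $W_{Q'}=W'$. The space $W'$ contains two coprime forms, so
$$W'\cdot H^0(\OO(e))\longrightarrow H^0(\OO(2e))$$
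is surjective. By \eqref{tangent}, the rank $j$ locus is transverse to $I_2(\PP^1,\OO(e))$ at $Q'$. Hence such $[Q']$ form a smooth variety of dimension $(j-2)(e+1)-\binom j2$. Taking into account the choice of $f$, the points $[Q]$ with given invariants $(j,e)$ form a set of dimension at most
\begin{equation}\label{strata}
\underbrace{(j-2)(e+1)-\binom j2}_{\textnormal{moduli of }Q'}+\underbrace{r-e}_{\textnormal{moduli of }f}=n_j-(j-3)(r-e).
\end{equation}
Since $n_j-n_{j-1}=r-j+2>0$, the first assertion follows.

Now let $4\le k\le r$. The open subscheme of $X_k$ where $(j,e)=(k,r)$ is smooth. By \eqref{strata}, its complement has codimension at least
$$\min\{k-3,\ r-k+2\}\ge 1,$$
so it is dense. Squarefreeness of $F_Q$ is an open condition, and it remains to find one point satisfying it on each component of $X_k$.
\vspace{0.2cm}

\textit{Step II: the case $k=4$.} By Lemma \ref{pencils}, each component of $X_4$ is the closure of the set of quadrics \eqref{rank 4 form} with $s_0,s_1$ general of degree $a$ and $t_0,t_1$ general of degree $r-a$, for some $1\le a\le r-1$. For such a quadric, $F_Q$ is a nonzero multiple of $B_sB_t$, where
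$$B_s(p,q)=\frac{s_0(p)s_1(q)-s_1(p)s_0(q)}{p-q}$$
and $B_t$ is defined in the same way. The numerator of $B_s$ defines the fiber product of the finite map $[s_0:s_1]:\PP^1\to\PP^1$ with itself. This is flat and generically \'etale over $\PP^1$, hence reduced. Thus $B_s$ is squarefree and not divisible by $p-q$, and the same holds for $B_t$.

On each component of $\{B_s=0\}$, choose a point $(p,q)$ with $p\ne q$. A general pencil $\langle t_0,t_1\rangle$ separates $p$ from $q$ for each of these finitely many pairs. So $B_s$ and $B_t$ are coprime, and $F_Q$ is squarefree.
\vspace{0.2cm}

\textit{Step III: the case $5\le k\le r$.} The cone $Z_k$ is cut out in $\Sigma_k$ by $2r+1$ linear forms and has codimension $2r+1$, so it is Cohen--Macaulay. By Step I it is smooth outside a subset of codimension at least $2$. It is therefore normal. A cone is connected, so $Z_k$ is irreducible. It contains $Z_4$, and Step II provides the required point.
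\end{proof}

\subsection{Attaching secant lines}

For $z=(z_1,\dots,z_g)\in(\PP^1\times\PP^1)^g$, set
$$P_z=\{Q\in P_0\mid F_Q(z_1)=\dots=F_Q(z_g)=0\}.$$
If $z_i=(p_i,q_i)$ with $p_i\ne q_i$, this is the space of quadrics containing the rational normal curve and its secant lines $\overline{p_iq_i}$. The map $Q\mapsto F_Q$ is injective. So for $g\le\dim P_0$ and $z$ general, $P_z$ has codimension $g$ in $P_0$.

\begin{proposition}\label{secants}
Let $z\in(\PP^1\times\PP^1)^g$ be general.

$\bullet$ If $3\le k\le r+1$ and $g>n_k$, then $P_z\cap\Sigma_k=\{0\}$.

$\bullet$ If $4\le k\le r$ and $g\le n_k$, then $P_z$ has a basis consisting of quadrics of rank $k$ at which $\Sigma_k$ and $P_z$ meet transversally.
\end{proposition}

\begin{proof}
Consider the incidence scheme
$$I=\left\{([Q],z)\in X_k\times(\PP^1\times\PP^1)^g\mid F_Q(z_1)=\dots=F_Q(z_g)=0\right\}.$$
Its fibers over $X_k$ have dimension $g$, so $\dim I=n_k+g$. Its fiber over $z$ is $I_z=X_k\cap\PP P_z$. If $g>n_k$, then $\dim I<2g$ and the general $I_z$ is empty.

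Now suppose $4\le k\le r$ and $g\le n_k$. Let $I^\circ\subseteq I$ be the open subscheme where $[Q]\in X_k^\circ$ and each $z_i$ is a smooth point of the curve $\{F_Q=0\}$. It is smooth over $X_k^\circ$, hence smooth of dimension $n_k+g$. Because $F_Q$ is squarefree on the dense subset $X_k^\circ$, we have
$$\dim(I\setminus I^\circ)\le n_k+g-1.$$
For general $z$, it follows that $\dim(I_z\setminus I^\circ_z)\le n_k-g-1$. By generic smoothness, $I_z^\circ$ is either empty or smooth of dimension $n_k-g$. On the other hand, $I_z$ is cut out in $X_k$ by $g$ hyperplanes. It is thus nonempty, and all its components have dimension at least $n_k-g$. Therefore $I_z$ is of pure dimension $n_k-g$ and $I_z^\circ$ is dense in it. At the points of $I_z^\circ$ the rank is $k$ and the intersection is smooth of the expected dimension, that is, transverse.

The affine cone $\Sigma_k\cap P_z$ is a linear section of $\Sigma_k$ of the expected dimension $n_k-g+1\ge 1$, so it is Cohen--Macaulay. We have just seen that it is generically reduced, so it is reduced. Its ideal in the polynomial ring of $P_z$ is therefore radical. This ideal is generated by minors of size $k+1$, so it contains no nonzero linear form. Consequently, the points of $I_z$ span $\PP P_z$, and so do the points of its dense subset $I_z^\circ$.
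\end{proof}

\subsection{The proof of Theorem \ref{nonspecial}}

Let $z=((p_1,q_1),\dots,(p_g,q_g))$ be general. Let $C_0$ be the nodal curve of arithmetic genus $g$ obtained from $R=\PP^1$ by attaching, for each $i$, a smooth rational curve $\ell_i$ at $p_i$ and $q_i$. Choose a line bundle $L_0$ of degree $r$ on $R$ and of degree $1$ on each $\ell_i$. For $m=1,2$ we have the exact sequence
$$0\to\bigoplus_{i=1}^g\OO_{\ell_i}(m-2)\to L_0^m\to\OO_R(mr)\to 0.$$
It gives $H^1\left(C_0,L_0^m\right)=0$, $H^0(C_0,L_0)\cong W$ and $h^0\left(C_0,L_0^2\right)=2r+1+g$. A quadric $Q\in P_0$ restricts on $\ell_i$ to a binary quadratic form vanishing at the two nodes, whose remaining coefficient is a nonzero multiple of $Q(p_i,q_i)$. Hence
$$I_2(C_0,L_0)=P_z.$$

The curve $C_0$ can be smoothed over a disc. After shrinking the disc, $L_0$ extends to the family, since it is given by a divisor supported at smooth points. In any family of pairs $(C,L)$ with $H^1(C,L)=H^1\left(C,L^2\right)=0$, the multiplication maps
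$$\nu_{C,L}:\Sym^2H^0(C,L)\to H^0\left(C,L^2\right)$$
form a morphism of vector bundles. Recall also that the pairs $(C,L)$ with $C$ smooth of genus $g$ and $\deg L=d$ are parametrized by an irreducible variety.
\vspace{0.2cm}

We first prove the spanning statement. It is trivial for $k=r+1$, so let $4\le k\le r$ and $g\le n_k$. Consider the following condition on a pair $(C,L)$:

\begin{itemize}
\item[$(*)$] $\nu_{C,L}$ is surjective, and its kernel has a basis of quadrics of rank $k$ at each of which $\Sigma_k$ is transverse to the kernel.
\end{itemize}

\noindent This condition is open in the classical topology. Indeed, near a pair that satisfies it the kernels form a vector bundle. By the implicit function theorem, each member of the basis extends to a local section of this bundle consisting of rank $k$ quadrics. Linear independence and transversality persist nearby.

Since $P_z$ has codimension $2r+1+g$ in $\Sym^2W$, the map $\nu_{C_0,L_0}$ is surjective. By Proposition \ref{secants}, the pair $(C_0,L_0)$ satisfies $(*)$. Hence so does some smooth pair, and then so do all pairs in a classical neighborhood of it. The set of smooth pairs for which $I_2(C,L)$ is spanned by quadrics of rank at most $k$ is constructible. As it contains a nonempty classical open set, it contains a dense Zariski open set.
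\vspace{0.2cm}

Finally, suppose $n_{k-1}<g\le n_k$. By Proposition \ref{secants}, $P_z$ contains no nonzero quadric of rank at most $k-1$. This is an open condition because $\PP\Sigma_{k-1}$ is projective, so it holds for the general pair $(C,L)$. Moreover,
$$\dim I_2(C,L)\ge\binom r2-g>0.$$
Hence $\iota(C,L)\ge k$, and the spanning statement gives equality. \qed

\section{Annex with a Table for Nonspecial Curves}\label{annex}

The table lists the genera $g$ for which a general curve of genus $g$ and degree $g+r$ in $\PP^r$ has $\iota(C,L)=k$, according to Theorem \ref{nonspecial}. For genera beyond the last entry of a row, the curve lies on no quadric.

\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & k=4 & k=5 & k=6 & k=7 & k=8 & k=9\\
\hline
r=3 & 2 & & & & & \\
\hline
r=4 & 3\text{--}4 & 5 & & & & \\
\hline
r=5 & 4\text{--}6 & 7\text{--}8 & 9 & & & \\
\hline
r=6 & 5\text{--}8 & 9\text{--}11 & 12\text{--}13 & 14 & & \\
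\hline
r=7 & 6\text{--}10 & 11\text{--}14 & 15\text{--}17 & 18\text{--}19 & 20 & \\
\hline
r=8 & 7\text{--}12 & 13\text{--}17 & 18\text{--}21 & 22\text{--}24 & 25\text{--}26 & 27\\
\hline
\end{array}
\]

\end{document}
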